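\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\def\jpsi{J/\psi}

\begin{document}

\begin{center}
{\Large \bf Near-threshold poles forced by $\eta$ exchange}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
ABSTRACT
\end{center}
\begin{quote}
Predictions of hadronic molecules generated by $\eta$ exchange have depended
on a cutoff.  We show that the existence of near-threshold poles does not.  If
decays into lighter channels are neglected, each attractive eigenvalue of the
long-distance $\eta$ potential forces a bound or virtual state into a window
fixed by hadron masses, whatever the forces of shorter range.  We count these
poles for arbitrary meson spins and list them for $D_s$ pairs below 5 GeV.  The
$0^{-+}$ poles can be located more closely.  With published couplings, a mild
condition on the vertex, and no additional repulsion,
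$D_s \bar D^*_{s0}(2317)$ is bound or has a virtual state within 13.4 MeV of
threshold.  For $B_s \bar B^*_{s0}(5700)$ the limit is 2.6 MeV.  With the same
couplings, $\eta$ exchange alone cannot bind the first system for any form
factor bounded by unity, but binds the second for monopole cutoffs above
1.31 GeV.
\end{quote}

\smallskip
\leftline{PACS codes: 11.55.Bq, 12.39.Hg, 12.39.Pn, 14.40.Rt}
\bigskip

Since the observation of $X(3872)$ \cite{X3872}, many structures have been
found at the thresholds of pairs of heavy hadrons, where pion exchange had been
expected to produce analogues of the deuteron \cite{Tornqvist}.  Karliner and
Rosner \cite{KR} proposed that the $\eta$ takes over this role for $c\bar s$
mesons.  They listed the channels in which it can be exchanged and argued that
some are attractive, leaving open whether any state actually forms.  In this
note we replace that criterion by a counting rule, which says how many poles
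must exist, with which $J^{PC}$, and how close to threshold.  The rule needs
neither a cutoff nor the size of any coupling.  We then use the couplings to
locate the most important poles and to decide when $\eta$ exchange binds.
\medskip

These systems have been studied in one-boson-exchange models with chosen form
factors \cite{Ding,Shen,LLZ,WLG}.  In Ref.\ \cite{Shen},
$D_s\bar D^*_{s0}$ was bound only after the $\eta$ coupling was enlarged two or
three times.  The unusually long range of S-wave exchange between mesons of
opposite parity was stressed for kaons in Ref.\ \cite{Sanchez}.  The
$\jpsi\,\phi$ structure $X(4274)$, assigned $J^{PC}=1^{++}$ by LHCb
\cite{LHCb21}, has also been described as a $0^{-+}$ cusp at the
$D_s\bar D^*_{s0}$ threshold \cite{Nakamura,Fu26}.  The recent three-body
analysis of Fu {\it et al.}\ \cite{Fu26} has a fitted contact term and no
explicit $\eta$ exchange.  It finds a virtual pole 20 MeV below this threshold
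for one input and no nearby pole for another.  Its $B_s\bar B^*_{s0}$ pole
ranges from virtual by 9.3 MeV to bound by 1.4 MeV as the inputs and cutoff
vary.  A narrow $B^*_{s0}$ candidate has since been observed at
$5698.9\pm1.5\pm0.6$ MeV \cite{LHCb26}.
\medskip

Our starting point is an old observation \cite{BGMT}, applied to $\pi\pi$ and
$\pi N$ scattering in Refs.\ \cite{Zhou,LiZheng}: a partial-wave $S$ matrix
which changes sign between threshold and the left-hand cut signals a pole.  We
extend it to a count for coupled waves, as the tensor force requires.  To our
knowledge this count, its evaluation for $\eta$ exchange in Table
\ref{tab:poles}, and the limits on the $0^{-+}$ poles are new.
\medskip

\begin{table}
\caption{Poles forced by $\eta$ exchange under assumptions (a) and (b), for
$J^{PC}$ containing an S wave.  At least $n$ bound or virtual states lie between
$M_{\rm th}-w$ and $M_{\rm th}$; $n$ is shown in parentheses if it exceeds 1.
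Here $D_{s1}=D_{s1}(2460)$ and $D'_{s1}=D_{s1}(2536)$.  Vertices allowed by spin
and parity are taken to be nonzero.
\label{tab:poles}}
\begin{center}
\small
\begin{tabular}{c c c c l} \hline \hline
States & $M_{\rm th}$ & $\mu$ & $w$ & $J^{PC}\,(n)$ \\
 & (MeV) & (MeV) & (MeV) & \\ \hline
$D_s \bar D_s^*$ & 4080.4 & 529 & 34.3 & $1^{+-}$ \\
$D_s^* \bar D_s^*$ & 4224.2 & 548 & 35.5 & $0^{++},1^{+-},2^{++}$ \\
$D_s \bar D_{s0}^*$ & 4286.0 & 422 & 20.9 & $0^{-+}$ \\
$D_s \bar D_{s1},\,D_{s0}^* \bar D_s^*$ $^a$ & 4429 & 423 & 20.3 &
  $1^{-+}(2),1^{--}(2)$ \\
$D_s^* \bar D_{s1}$ & 4571.6 & 424 & 19.7 &
  $0^{-+}(2),1^{-+},1^{--}(2),2^{-+}(4),2^{--}$ \\
$B_s \bar B_{s0}^*$ & 11065.8 & 436 & 8.6 & $0^{-+}$ \\ \hline
$D_s^* \bar D'_{s1}$ $^b$ & 4647.2 & 348 & 13.2 &
  $0^{-+}(2),1^{-+},1^{--}(2),2^{-+}(4),2^{--}$ \\
$D_s^* \bar D_{s2}^*$ $^b$ & 4684.0 & 298 & 9.6 &
  $1^{--},2^{-+}(2),3^{-+},3^{--}$ \\
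$D_{s0}^* \bar D_{s1}$ $^b$ & 4777.2 & 529 & 29.3 & $1^{+-}$ \\
$D_{s0}^* \bar D'_{s1}$ $^b$ & 4852.8 & 503 & 26.1 & $1^{+-}$ \\
$D_{s1} \bar D_{s1}$ $^b$ & 4919.0 & 548 & 30.5 & $0^{++},1^{+-},2^{++}$ \\
$D_{s1} \bar D'_{s1}$ $^b$ & 4994.6 & 543 & 29.5 &
  $0^{++},1^{+-},2^{++},2^{+-}$ \\
\hline \hline
\end{tabular}
\end{center}
\leftline{\small $^a$ Two thresholds 2 MeV apart, treated as degenerate.}
\leftline{\small $^b$ Valid only if both mesons are treated as stable and
elementary.  See text.}
\end{table}

Consider mesons $A$ and $\bar B$ with spins $j_A,j_B$, reduced mass $m$, and
mass difference $\Delta$, treated nonrelativistically.  The $\eta$ exchanged in
$A\bar B\to B\bar A$ carries energy $\Delta$, so its range is $1/\mu$ with
$\mu^2=m_\eta^2-\Delta^2$, which we take to be positive.  Fix $J^{PC}$, with the
parity of the S wave, and keep all the coupled waves, which have even $L$.  We
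make two assumptions.
\medskip

(a) The Hamiltonian $H$ is Hermitian, with no continuum below the $A\bar B$
threshold.  Thus decays into lighter channels are neglected.
\medskip

(b) Beyond some radius $R$ the interaction is $\eta$ exchange plus potentials
falling at least as fast as $e^{-Mr}$ with $M>\mu$.  It then has the form
\begin{equation} \label{eqn:tail}
V(r) = -\left[\,W+O(1/r)\,\right]\frac{e^{-\mu r}}{r}~,
\end{equation}
where $W$ is a Hermitian matrix in the space of waves.  The interior $r<R$ may
hold any dynamics with a discrete spectrum, including hard cores, nonlocal
forces and compact states.  Heavier two-meson channels may be included if their
coupling to $A\bar B$ falls as $e^{-M'r}$ with $M'>\mu/2$.
\medskip

Like Ref.\ \cite{KR}, assumption (b) omits electromagnetism, isospin violation
and OZI-suppressed two-pion exchange.  The kaon cloud of $D^*_{s0}$ or $D_{s1}$,
with binding momentum $\gamma\simeq188$ MeV, gives a force with
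$M\simeq2\gamma(1+m_K/m_D)\simeq475$ MeV; for $B^*_{s0}$ the value is 575 MeV.
This is compatible with (b) in the upper half of Table \ref{tab:poles}.  In the
lower half the cloud reaches farther than the $\eta$, or a constituent decays by
kaon emission, so those entries are formal.  We use the charmed masses of Ref.\
\cite{KR}, $m_\eta=547.9$ MeV and $M(B_s)=5366.9$ MeV.  The rule is as follows.
\begin{quote}
{\it If $W$ has $n$ positive eigenvalues, the scattering amplitude has at least
$n$ bound-state or virtual-state poles, counted with multiplicity, at energies}
\begin{equation} \label{eqn:rule}
-w\le E\le0~,\qquad w=\frac{m_\eta^2-\Delta^2}{8m}~,
\end{equation}
{\it measured from threshold.}
\end{quote}

To prove it, write $E=k^2/2m$.  For exponentially decreasing potentials, $S(k)$
is meromorphic near $k=0$ and obeys $S(-k)=S(k)^{-1}$ \cite{Newton}.  The
interior does not alter this, since it enters through an $R$ matrix meromorphic
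in $E$.  On the line $k=i\kappa$, $\kappa>0$, poles of $S$ are bound states and
poles of $S^{-1}$ are virtual states.  The window (\ref{eqn:rule}) is
$0\le z\le1$, where $z=2\kappa/\mu$.
\medskip

Let $\chi(r)$ be smooth, zero for $r\le R$ and one for $r\ge2R$.  For each wave
$a$ put $u_a=\chi(r)j_{L_a}(kr)|a\rangle$ and $s_a=(H-E)u_a$.  The scattering
solution is $u_a-(H-E-i0)^{-1}s_a$.  Its outgoing part gives the standard
identity \cite{Kato51} which, continued to $k=i\kappa$, reads
\begin{equation} \label{eqn:kato}
S_{ab}=\delta_{ab}+4m\kappa\left[\langle u_a|s_b\rangle
-\langle s_a|(H-E)^{-1}|s_b\rangle\right]~.
\end{equation}
For even $L$ the function $j_L(i\kappa r)$ is real, and it tends to
$i^Le^{\kappa r}/2\kappa r$.  Hence $s_a$ falls exponentially, and is
normalizable and analytic in $\kappa$, up to and slightly beyond $z=1$.  By (a),
the last term of (\ref{eqn:kato}) is singular in this range only at bound
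states.  Both terms are Hermitian, so $S$ is Hermitian and meromorphic for
$0<z<1$.  At large $r$ the radial integrand of the first term is
$$
-\,i^{L_a+L_b}\left[W_{ab}+O(1/r)\right]
\frac{e^{-(\mu-2\kappa)r}}{4\kappa^2r}~.
$$
If $E=-w$ is not an eigenvalue of $H$, it follows that as $z\to1$
\begin{equation} \label{eqn:log}
S=-\frac{2m}{\mu}\,UWU\,\ln\frac{1}{1-z}+O(1)~,\qquad
U={\rm diag}\,(i^{L_a})~.
\end{equation}
The entries of $U$ are $\pm1$, so $UWU$ is positive on an $n$-dimensional
subspace.  Therefore $S$ has at least $n$ negative eigenvalues just below $z=1$.
\medskip

At threshold $S$ is regular by unitarity, and $S(0)^2=1$.  An eigenvalue $-1$
there is a pole of the amplitude $(S-1)/2ik$ at $E=0$.  Every other eigenvalue
starts at $+1$.  The eigenvalues of a Hermitian meromorphic matrix can be chosen
meromorphic \cite{KatoBook}, so each one which becomes negative passes through a
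pole or a zero.  This gives the $n$ states.
\medskip

Finally, suppose $d$ bound states lie exactly at $E=-w$.  Restrict
(\ref{eqn:kato}) to combinations of the $s_a$ orthogonal to them at $z=1$.  This
imposes at most $d$ conditions and keeps the last term bounded.  The argument
then gives at least $n-d$ further poles, which completes the proof.
\medskip

The window cannot be narrowed without more information.  For a single S wave
with a hard core at $R$, one has $S=f(-\kappa,R)/f(\kappa,R)$, where
$f(\kappa,r)\sim e^{-\kappa r}$ is the Jost solution.  As $R\to\infty$,
$Se^{-2\kappa R}\to1$ uniformly for $0\le z\le z_1<1$, so the pole is pushed to
the edge.  A pole at the edge has little effect above threshold \cite{LiZheng},
which is why we shall also need limits on its position.
\bigskip

We next find $W$.  The amplitude for $A+\eta(\vec q\,)\to B$ conserves the spin
projection $\lambda$ along $\vec q$, and has the form
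\begin{equation}
\gamma_\lambda(q)=\sum_\ell c_\ell\,q^\ell\,
\langle j_A\lambda,\ell\,0|j_B\lambda\rangle~,\qquad (-1)^\ell=-P_AP_B~.
\end{equation}
Time reversal allows the $c_\ell$ to be chosen real.  At the $\eta$ pole we may
therefore write $\gamma_\lambda(i\mu)=i^\ell\sqrt{4\pi}\,r_\lambda$, where $\ell$
now denotes the lowest allowed wave, $r_\lambda$ is real, and
$r_{-\lambda}=(-1)^{j_A+j_B+\ell}r_\lambda$.
\medskip

Define antiparticle states by charge conjugation.  Since the $\eta$ has $C=+$,
they have the same vertices.  The potential for
$A(\lambda_1)\bar B(\lambda_2)\to B(\lambda_1)\bar A(\lambda_2)$ is then
$-\gamma_{\lambda_1}\gamma_{\lambda_2}/(q^2+\mu^2)$, and its tail follows by
setting $\vec q=i\mu\hat r$ in the numerator.  In a state of even $L$, the
$B\bar A$ wave function is $C$ times the $A\bar B$ one with the spin labels
interchanged.  With projections taken along $\hat r$, this gives
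\begin{equation} \label{eqn:W}
W|\lambda_1,\lambda_2\rangle=C(-1)^\ell\,r_{\lambda_1}r_{\lambda_2}\,
|\lambda_2,\lambda_1\rangle~.
\end{equation}
States of total spin $J$ have $|\lambda_1+\lambda_2|\le J$.  Even $L$ selects the
combinations
$|\lambda_1,\lambda_2\rangle+(-1)^{j_A+j_B-J}|{-\lambda_1},-\lambda_2\rangle$.
On these, the eigenvalues of (\ref{eqn:W}) which can be nonzero are
\begin{equation} \label{eqn:eig}
\begin{array}{l l}
C(-1)^\ell\,r_\lambda^2 & {\rm for}~(\lambda,\lambda)~,\quad 0\le2\lambda\le J~,
\\[2pt]
C(-1)^J\,r_\lambda^2 & {\rm for}~(\lambda,-\lambda)~,\quad \lambda>0~,\\[2pt]
\pm\,r_{\lambda_1}r_{\lambda_2}~({\rm one~of~each}) &
{\rm for}~\lambda_1>|\lambda_2|~,\quad \lambda_1+\lambda_2\le J~.
\end{array}
\end{equation}
All projections here are at most $\min(j_A,j_B)$ in magnitude, and $(0,0)$ occurs
only for even $j_A+j_B-J$.  For $A=B$ one keeps only the states on which the
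interchange equals $C$.  Table \ref{tab:poles} follows case by case.
\medskip

(i) $D_s\bar D_s^*$:  Here $\ell=1$ and the only nonzero eigenvalue is
$-Cr_0^2$.  A pole is forced for $1^{+-}$, whereas Ref.\ \cite{KR} selected
$1^{++}$.  The S-wave potential is proportional to
$-C[1-\mu^2/(q^2+\mu^2)]$, so its attraction for $C=+$ lies in the
cutoff-dependent contact term.  The same count holds for $D^*_{s0}\bar D_{s1}$
and $D^*_{s0}\bar D'_{s1}$.
\medskip

(ii) $D_s^*\bar D_s^*$:  Again $\ell=1$, but now $r_0=0$.  The state $(1,-1)$
gives one pole each for $0^{++}$, $1^{+-}$ and $2^{++}$, while $(1,1)$ is
repulsive.  The S-wave average of $W$ is
$-r_1^2\langle J_1\cdot J_2\rangle/3=(2,1,-1)\,r_1^2/3$ for $J=(0,1,2)$.  The
tail thus favors $J=0$, and the $2^{++}$ pole suggested in Ref.\ \cite{KR} is
forced only through the tensor interaction.  The same count holds for
$D_{s1}\bar D_{s1}$.  For $D_{s1}\bar D'_{s1}$ the state $(1,1)$ may also have
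$C=-$, which adds $2^{+-}$.
\medskip

(iii) $D_s\bar D^*_{s0}$ and $B_s\bar B^*_{s0}$:  Here $\ell=0$ and $W=Cr_0^2$,
giving one $0^{-+}$ pole.
\medskip

(iv) $D_s\bar D_{s1}$ and $D^*_{s0}\bar D_s^*$:  We give these channels a common
threshold and reduced mass.  The longest-range exchange converts one into the
other, through the vertices of (iii) and (v).  For either $C$, $W$ consists of
two off-diagonal $2\times2$ blocks, with $|\lambda|=0$ and 1.  Each has one
positive eigenvalue, so $n=2$ for $1^{--}$ as well as for the exotic $1^{-+}$.
\medskip

(v) $D_s^*\bar D_{s1}$ and $D_s^*\bar D'_{s1}$:  Here $\ell$ is even.  The
eigenvalues are $Cr_0^2,\,Cr_1^2$ for $J=0$; $-Cr_1^2,\,\pm r_0r_1$ for $J=1$;
and $Cr_0^2,\,Cr_1^2,\,Cr_1^2,\,\pm r_0r_1$ for $J=2$.  For a pure $\ell=0$
vertex the attractive S waves are $0^{-+}$, $1^{--}$ and $2^{-+}$, and the
remaining attractive eigenvalues belong to higher waves.
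\medskip

(vi) $D_s^*\bar D^*_{s2}$:  Here $\ell=2$ and $r_0=0$.  There is an eigenvalue
$C(-1)^Jr_1^2$, and for $J\ge2$ a second one, $Cr_1^2$.
\medskip

Of the five other pairs listed in Ref.\ \cite{KR}, four have no $\eta$ vertex.
The fifth, $D_s\bar D^*_{s2}$, has $\Delta=604~{\rm MeV}>m_\eta$.  The exchanged
$\eta$ is then real, and the rule does not apply.
\bigskip

We now locate the poles of case (iii).  For a vertex
$g\,\eta\,(B^\dagger A+{\rm h.c.})$, the $C=+$ potential and its dimensionless
strength are
\begin{equation} \label{eqn:G}
V_\eta(q)=-\frac{g^2}{4M_AM_B}\,\frac{F^2(q^2)}{q^2+\mu^2}~,\qquad
G\equiv\frac{2mW}{\mu}=\frac{g^2}{8\pi\mu\,(M_A+M_B)}~.
\end{equation}
The form factor is normalized at the pole, $F(-\mu^2)=1$, and is compatible
with (b).  We do not fix its shape, but compare it with the monopole
$F_\Lambda=(\Lambda^2-\mu^2)/(\Lambda^2+q^2)$.  The pole residues of a
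lattice-constrained chiral amplitude \cite{Fu22} give $g=7.4\pm0.1$ GeV for
$D^*_{s0}$ and $18.8^{+0.4}_{-0.5}$ GeV for $B^*_{s0}$.  Hence
\begin{equation} \label{eqn:Gval}
G_c=1.20\pm0.03~,\qquad G_b=2.92^{+0.13}_{-0.15}~.
\end{equation}
These couplings are model inputs.  The second was computed for a $B^*_{s0}$ mass
23 MeV above the observed one, and the coupling used in Ref.\ \cite{WLG} would
halve $G_c$.  We therefore state the range of $G$ needed for each result.
\medskip

First suppose that the other forces add up to a local potential $V'(r)\le0$.
This is the sign expected of $\phi$ exchange between opposite strangeness
\cite{Survey} and of the $\bar D_sK$ interaction \cite{Fu26}.  If there is no
bound state, $H-E$ is positive for $E<0$, so the last term of (\ref{eqn:kato})
can only lower $S$.  (At zero energy this is the minimum principle of Ref.\
\cite{Spruch}.)  Taking $\chi=1$, we find that $S$ is at most its Born value,
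and dropping $V'$ raises that value further.  The S-wave projection averages
$V_\eta$ over $-4\kappa^2\le q^2\le0$, so
\begin{equation} \label{eqn:born}
S\le1-\frac{G}{z}\,\Phi(z)~,\qquad
\Phi(z)=\int_0^{z^2}\frac{F^2(-\tau\mu^2)}{1-\tau}\,d\tau~.
\end{equation}
Thus {\it if $G\,\Phi(z)>z$, there is a bound state or else a virtual state
within $z^2w$ of threshold.}  The form factor enters only between $q^2=0$ and
the $\eta$ pole, so its high-momentum behavior is irrelevant.  If
$F\ge F_{2\mu}=3/(4-\tau)$ on this interval, with $2\mu=0.84$ GeV for charm and
0.87 GeV for bottom, then
\begin{equation}
\Phi(z)\ge\ln\frac{1-z^2/4}{1-z^2}-\frac{3z^2}{4(4-z^2)}~.
\end{equation}
The right side is 0.7044 at $z=0.80$ and 0.2203 at $z=0.55$.  The condition
therefore holds at these points for $G\ge1.14$ and $G\ge2.50$, respectively,
which covers the ranges in (\ref{eqn:Gval}).  Unless the systems are bound,
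their $0^{-+}$ poles satisfy
\begin{equation} \label{eqn:limits}
|E|<13.4~{\rm MeV}\quad(D_s\bar D^*_{s0})~,\qquad
|E|<2.6~{\rm MeV}\quad(B_s\bar B^*_{s0})~.
\end{equation}

Next we show that $\eta$ exchange alone does not bind the charmed system.
Suppose the spin matrix $V(\vec q\,)$ is bounded in norm by the magnitude of a
Yukawa potential $V_Y(q)<0$.  Replace any wave function $\psi(\vec p\,)$ by its
norm in spin space, and $V$ by $V_Y$.  The normalization and kinetic energy are
unchanged, and the potential energy cannot rise.  So $V$ binds only if $V_Y$
does.  In units of its range, $2mV_Y=-Gv(x)$ with $v=e^{-x}/x$.  Binding requires
the kernel $K=G\sqrt{v(x)}\,\min(x,y)\sqrt{v(y)}$ to have an eigenvalue above 1
\cite{Schwinger}, and hence
\begin{equation} \label{eqn:trace}
1<{\rm Tr}\,K^2=2G^2\int_0^\infty\!dy\,\frac{e^{-y}}{y}\int_0^y\!dx\,xe^{-x}
=G^2(2\ln2-1)~.
\end{equation}
This needs $G>1.60$.  With $G_c=1.20$, no form factor with $|F|\le1$ at real
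$q$ binds $D_s\bar D^*_{s0}$, and the pole produced by $\eta$ exchange alone is
virtual.
\medskip

The same test applies to cases (i) and (ii), each taken at its own threshold.
There $\|V\|=c\,q^2F^2/(q^2+\mu^2)$.  Flavor SU(3) and heavy-quark symmetry give
$c=g_\pi^2/3f_\pi^2=12.6~{\rm GeV}^{-2}$, for $g_\pi=0.566$ \cite{Fu22} and
$f_\pi=92.2$ MeV.  Since $(q^2+\mu^2)(q^2+\Lambda^2)\ge q^2(\Lambda+\mu)^2$, any
$|F|\le F_\Lambda$ gives $\|V\|\le c\,(\Lambda-\mu)^2/(q^2+\Lambda^2)$.  This is
a Yukawa potential of strength $G=mc\,(\Lambda-\mu)^2/2\pi\Lambda$, which equals
1.46 in both cases for $\Lambda=1.6$ GeV.  For all such form factors these poles
too are virtual, with the tensor force fully included.
\medskip

The bottom system can bind.  With $x=\mu r$, take the trial function
$\psi=e^{-\epsilon x}(1-e^{-x})/x$.  Its Fourier transform is positive, and so
is that of $\psi^2$.  Its energy is therefore lowered by any increase of $F^2$,
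as well as by $V'\le0$.  For $F=F_{3\mu}$,
$$
\frac{2m}{\mu^2}V_\eta=-G\left[\frac{e^{-x}-e^{-3x}}{x}-\frac43e^{-3x}\right]~.
$$
As $\epsilon\to0$, $\langle\psi|H|\psi\rangle$ tends to a positive multiple of
\begin{equation}
\frac12-G\left(\ln\frac54-\frac{2}{45}\right)~,
\end{equation}
which is negative for $G\ge2.80$.  At the central value of $G_b$, $\eta$ exchange
thus binds $B_s\bar B^*_{s0}$ whenever $F\ge F_{3\mu}$ at real $q$, where
$3\mu=1.31$ GeV.
\bigskip

The counting rule also gives manifestly exotic states.  For two mesons of the
same flavor, Bose symmetry replaces $C$ by $+1$ in (\ref{eqn:W}).  There is
therefore a $0^-$ pole with quark content $\bar b\bar bss$ within 8.6 MeV of the
$B_sB^*_{s0}$ threshold, and a $cc\bar s\bar s$ partner within 20.9 MeV of the
$D_sD^*_{s0}$ threshold.  Here $\phi$ exchange is repulsive.  It invalidates
(\ref{eqn:limits}) but cannot remove the poles.
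\medskip

For the baryonic channel $\Lambda_c\bar D_s^*$ proposed in Ref.\ \cite{KR}, one
has $W\propto\lambda_1\lambda_2$.  Both signs of this product occur for
$J^P=3/2^-$, so any nonzero $\Lambda_c\Lambda_c\eta$ coupling forces a pole
within 34 MeV of 4398.6 MeV.  That coupling vanishes in the heavy-quark limit,
however, because the light quarks in $\Lambda_c$ have spin zero.  By
(\ref{eqn:log}), a weak tail by itself leaves the pole exponentially close to the
edge of the window, so a visible signal would need another source of attraction.
\medskip

A nearby virtual state appears as a cusp at threshold, and a bound state as a
peak below it \cite{DGZ}.  The limits (\ref{eqn:limits}) thus give a dynamical
reason for a $0^{-+}$ component of $B\to K\jpsi\,\phi$ at 4286 MeV.  They also
sharpen the search proposed in Ref.\ \cite{Fu26}, in
\begin{equation}
pp\to\Upsilon\,\phi+\ldots~,\qquad M(\Upsilon\phi)\simeq11066~{\rm MeV}~.
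\end{equation}
The $C=-$ poles cannot appear in $\jpsi\,\phi$.  The $1^{--}$ ones near 4429 and
4572 MeV can be sought in $e^+e^-\to\jpsi\,\eta$ and $\jpsi\,f_0(980)$.
\bigskip

In the elastic approximation, $\eta$ exchange therefore guarantees poles with
definite quantum numbers, while shorter-range forces decide where in the window
they lie and whether they are bound.  Weak coupling to lighter channels will move
them off the real axis.  We have not calculated these widths, and the proof does
not extend to strong absorption.  The $0^{-+}$ line shapes in $\jpsi\,\phi$ and
$\Upsilon\phi$ would show how much of the effect survives.

\end{document}
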